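# The high-dimensional limit of the affine invariant ensemble sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stretch move of Goodman and Weare, the default algorithm of the package emcee, samples a density on $\mathbb R^d$ with $N$ interacting walkers. We find its scaling limit as $d\to\infty$. For product targets in equilibrium and $N/d\to\infty$, a coordinate of a walker converges to a Langevin diffusion. The speed of this diffusion is exactly one half of the value predicted by the expected squared jump distance, because a fast radial regulation cancels half of the motion. The result covers both the tuned and the default stretch parameter. It gives the optimal acceptance rate $0.418$, and the value $4.518$ for an efficiency ratio that had been measured as $4.53\pm0.06$. For Gaussian targets we show that the condition $N/d\to\infty$ is necessary. We also solve the burn-in of the tuned sampler with infinitely many walkers on Gaussian targets. The log-density reaches its equilibrium range in $O(\sqrt d)$ sweeps, while the covariance follows an explicit replicator equation over order $d$ sweeps.

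**Keywords:** ensemble sampler; stretch move; optimal scaling; diffusion limit; averaging; burn-in

**Mathematics Subject Classification (2020):** 60J22; 65C05; 60F17; 60K35

## 1 Introduction

Ensemble samplers are Markov chain Monte Carlo methods in which a population of *walkers* supplies its own proposals. The best known is the *stretch move* of Goodman and Weare [7]. A walker picks a partner and proposes to multiply its displacement from that partner by a random factor in $[1/a,a]$. The rule needs no derivatives and is unaffected by affine changes of variables. Through the package emcee [5], where $a=2$ by default, it has become a standard tool of Bayesian computation.

The cost and the tuning of a sampler in high dimension are usually read off from a scaling limit. For random walk Metropolis, Roberts, Gelman and Gilks [14] showed that a coordinate converges in equilibrium to a Langevin diffusion, and deduced the $0.234$ rule. Jourdain, Lelièvre and Miasojedow [11] treated the transient phase. To our knowledge, neither limit has been established for the stretch move.

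Three works come closest. Chen [3] computed, for Gaussian targets and $a-1$ of order $d^{-1/2}$, the limiting acceptance rate and *expected squared jump distance* (ESJD) of a single move. Albert, Scheidegger and Kavetski [1] modelled the ensemble by interacting Langevin diffusions and fitted the clock of the stretch move to simulations. They found it $4.53$ times slower than differential evolution [16], although the ESJD predicts a factor of only $2.26$. They attribute the loss to the presence of the moving walker in its own proposal vector. Huijser, Goodman and Brewer [10] observed that the sampler can appear to have converged while its variances are badly wrong. They let $N\to\infty$ and gave a heuristic for the subsequent limit $d\to\infty$. In fixed dimension, Tan and Chen [15] recently proved geometric ergodicity of the related ensemble Langevin dynamics.

In this paper we prove an equilibrium limit and a transient limit. Both come from a separation of timescales. A stretch move is a dilation of the walker about the centre of the target, combined with a small displacement in the direction of the partner. The two parts contribute equally to the ESJD. The acceptance rule, however, holds the radius of the walker in a thin shell, so the dilations are soon undone. Only the displacements accumulate. The limiting diffusion therefore has half the speed that the ESJD suggests. Out of equilibrium, the same mechanism corrects the overall scale of the ensemble long before its shape has changed.

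The dilations produce a drift that diverges on the diffusive timescale. Removing such a drift by passing to a quantity conserved by the fast motion is the method of Katzenberger [12]. We use it at the level of generators, as in Gupta [8]: the state is reweighted by a function of its regulated size before it enters a test function. Here the fast variable keeps fluctuating in the limit, so it must also be averaged. We do this with correctors, following Kurtz [13]. An averaging argument for random walk Metropolis appears in [2].

Section 2 describes the sampler and states the results. Section 3 applies them to tuning and to the experiments of [1] and [10]. The proofs are in Section 4, apart from one lemma that is left to the appendix.

## Notation

For $x\in\mathbb R^d\setminus\{0\}$ let $r(x)=|x|/\sqrt d$ and $u(x)=x/r(x)$. Products and powers of vectors are taken coordinatewise, and $\langle v\rangle=d^{-1}\sum_iv_i$. We put
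$$\alpha(v)=1\wedge e^v,\qquad \alpha'(v)=e^v\mathbf 1_{\{v<0\}}.$$
The standard normal distribution function is $\Phi$, the $L^n$ norm is $\|\cdot\|_n$, and the $L^2$ inner product is $(\cdot,\cdot)$. Convergence in distribution is written $\Rightarrow$. Limits are as $d\to\infty$, and estimates are asserted for large $d$. The positive constants $c,C$ do not depend on $d$ and may change from line to line.

## 2 Model description and the main results

### 2.1 The stretch move

Let $\pi$ be a positive density on $\mathbb R^d$. The state of the sampler is $\mathbf X=(X^1,\dots,X^N)$, where $X^j\in\mathbb R^d$ and $N=N_d>d$. We use the continuous-time version considered in [10]. Each walker has an independent Poisson clock of rate one, and a unit of time is called a *sweep*.

When the clock of a walker at $x$ rings, it picks a partner $y$ uniformly among the other walkers. It then draws $z$ with density proportional to $z^{-1/2}$ on $[1/a,a]$, and moves to $x'$ with probability $\alpha(\Delta)$, where
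$$x'=y+z(x-y),\qquad \Delta=(d-1)\log z+\log\pi(x')-\log\pi(x).$$
For every fixed $y$ and $a>1$ this update is reversible with respect to $\pi$ [7]. Hence the sampler is reversible with respect to $\Pi=\pi^{\otimes N}$. It also commutes with invertible affine maps, so our results transfer to all affine images of the targets below, and in particular to all Gaussian targets.

**Assumption 2.1.**

(A) The target is $\pi=p^{\otimes d}$, where $p=e^{-V}$ is a probability density on $\mathbb R$ with mean $0$, variance $1$ and all moments finite. The function $V$ is $C^3$, and $V'''$ grows at most polynomially.

(B) The parameters $a=a_d$ are bounded, and $\ell_d:=\sqrt d\log a_d\to\ell\in(0,\infty]$.

The choice $a=1+\ell/\sqrt d$ is allowed, and the default $a=2$ corresponds to $\ell=\infty$.

From now on we write $z=e^{s/\sqrt d}$ and measure time in units of
$$T_d=2d^{3/2}(a^{1/2}-a^{-1/2})$$
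sweeps. If $\ell<\infty$, then $T_d\sim2\ell d$. Define
$$K\Psi(x,y)=d\int_{-\ell_d}^{\ell_d}z^{1/2}\alpha(\Delta)\,[\Psi(x')-\Psi(x)]\,ds.\tag{2.1}$$
The generator of $\mathbf X$ is $L=(N-1)^{-1}\sum_{j\ne k}K_{jk}$, where $K_{jk}$ is $K$ acting on the variable $x=X^j$ with $y=X^k$.

### 2.2 The radial regulation mechanism

With $\eta=1-1/z$, the proposal is $x'=z(x-\eta y)$. Consequently
$$u(x')=u(x-\eta y),\tag{2.2}$$
so the direction of a walker does not feel the dilation.

Let $\xi$ have density $p$. Integration by parts gives $\mathbb E\,\xi V'(\xi)=1$ and
$$I:=\mathbb EV'(\xi)^2=\mathbb EV''(\xi),\qquad A:=\operatorname{Var}(\xi V'(\xi))=1+\mathbb E\,\xi^2V''(\xi).$$
Both constants are positive. Put $J=A+I$. In the Gaussian case $I=1$, $A=2$ and $J=3$. Define
$$R(x)=d^{-1/2}\sum_i(x_iV'(x_i)-1),\qquad G(x,y)=d^{-1/2}\sum_iV'(x_i)y_i.$$
We shall see that in equilibrium $\Delta\approx s(G-R)-Js^2/2$, and that an accepted move changes $R$ by about $As$. Thus $R$ is a fast variable.

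Let $\mathsf R\sim\mathcal N(0,A)$ and $\mathsf G\sim\mathcal N(0,I)$ be independent, and set
$$k_0(\rho,s)=\mathbb E\,\alpha\big(s(\mathsf G-\rho)-Js^2/2\big),\qquad k_1(\rho,s)=\mathbb E\,\alpha'\big(s(\mathsf G-\rho)-Js^2/2\big).\tag{2.3}$$
The limiting motion of $R$ due to moves with $|s|\le S<\infty$ has generator
$$Q_S\chi(\rho)=\int_{-S}^Sk_0(\rho,s)\,[\chi(\rho+As)-\chi(\rho)]\,ds.\tag{2.4}$$
If $\varphi$ is the joint density of $(\mathsf R,\mathsf G)$, then
$$\varphi(\rho,v)\,\alpha\big(s(v-\rho)-Js^2/2\big)=\varphi(\rho,v)\wedge\varphi(\rho+As,v-Is).$$
Hence $Q_S$ is reversible with respect to $\mathcal N(0,A)$. A Gaussian integration gives
$$\mathbb Ek_0(\mathsf R,s)=2\,\mathbb Ek_1(\mathsf R,s)=2\Phi(-|s|\sqrt J/2).\tag{2.5}$$
Finally, let
$$h(S)=\int_{-S}^S2s^2\,\Phi(-|s|\sqrt J/2)\,ds,\qquad h=h(\ell).$$

### 2.3 The model with infinitely many walkers

To study the burn-in we first let $N\to\infty$, as in [10, Proposition 2]. A walker then becomes a jump process $X(t)$ whose partners are independent copies of itself. Its generator at time $t$ is
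$$\Psi\mapsto\int K\Psi(\cdot,y)\,\mu_t(dy),\qquad \mu_t=\operatorname{Law}(X(t)).$$
For fixed $d$ the jump rate is bounded, so Picard iteration in total variation gives existence and uniqueness.

Let the target be standard Gaussian and let $\ell<\infty$. For $\beta\ge1$ define $k_0^\beta$, $k_1^\beta$ and $Q^\beta$ by (2.3) and (2.4), with $A=2$, $J=3$, $S=\ell$, and with $\mathsf G\sim\mathcal N(0,\beta)$. By Lemma A.1, $Q^\beta$ has a unique invariant law $\nu_\beta$. Put
$$n_\beta(\rho)=2\int_{-\ell}^{\ell}s^2k_1^\beta(\rho,s)\,ds,\qquad h_\beta=\int n_\beta\,d\nu_\beta.$$
The same lemma shows that $\beta\mapsto h_\beta$ is positive and locally Lipschitz. By (2.5), $h_1=h$.

### 2.4 The main results

Let $U$ be the stationary solution of
$$dU=-\tfrac h2V'(U)\,dt+\sqrt h\,dW.$$
Its generator on $L^2(p)$ is $\mathcal Ag=\frac h2(g''-V'g')$.

For each $d$ fix real weights $q_1,\dots,q_N$ with $\sum_jq_j^2=1$. For $\Psi\in L^2(\pi)$ put
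$$\iota\Psi(\mathbf X)=\sum_jq_j\Big(\Psi(X^j)-\int\Psi\,d\pi\Big).$$
A function on $\mathbb R$ is regarded as a function of the first coordinate. The weights $(1,0,\dots,0)$ give a tagged walker, and $q_j=N^{-1/2}$ gives the normalized ensemble average.

**Theorem 2.2.** *Suppose that Assumption 2.1 holds, $\mathbf X(0)\sim\Pi$ and $N/d\to\infty$.*

(A) *For every $f\in L^2(p)$, locally uniformly in $t\ge0$,*
$$\|e^{tL}\iota f-\iota e^{t\mathcal A}f\|_2\to0.$$

(B) *$X^1_1\Rightarrow U$ in the Skorohod space $D_{\mathbb R}[0,\infty)$.*

(C) *The expected sum of the squared jumps of $X_1^1$ per unit time tends to $2h$. The acceptance probability is asymptotic to $(d/T_d)\int_{-\ell}^{\ell}2\Phi(-|s|\sqrt J/2)\,ds$.*

The limit $U$ has quadratic variation $h$ per unit time. So half of the quadratic variation disappears in the limit.

Let $\operatorname{Cor}_d(t)$ be the stationary autocorrelation of $\sum_jq_jX_1^j$ at lag $t$. For the Gaussian target, part (A) gives $\operatorname{Cor}_d(t)\to e^{-ht/2}$. The next result shows that this fails with fewer walkers. Define
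$$m(v)=\int_{-\ell}^{\ell}s\,\mathbb E\,\alpha\big(s(v-\mathsf R)-3s^2/2\big)\,ds.$$

**Theorem 2.3.** *Let $p$ be standard Gaussian, let Assumption 2.1(B) hold, and let $d/N\to\gamma\in(0,1]$. Every subsequence has a further subsequence along which*
$$\operatorname{Cor}_d(t)\to\int e^{-\lambda t}\mu(d\lambda)\quad\text{for all }t\ge0,$$
*where $\mu$ is a probability measure on $[0,\infty)$ with mean $h/2$ and*
$$\operatorname{Var}(\mu)\ge\gamma\,\mathbb E\,m(\mathsf G)^2>\gamma h^2/4.$$
*In particular, $\liminf\operatorname{Cor}_d(t)>e^{-ht/2}$ for $t>0$, and $X_1^1$ does not converge to an Ornstein–Uhlenbeck process of any speed.*

We now leave equilibrium. Fix $\kappa\ge1$, and for each $d$ let $\sigma_1^2,\dots,\sigma_d^2\in[1/\kappa,\kappa]$. Define
$$c_i(t)=\frac{(\sigma_i^{-2}+\tau(t))^{-1}}{\langle(\sigma^{-2}+\tau(t))^{-1}\rangle},\qquad \beta(t)=\langle c(t)^2\rangle,\tag{2.6}$$
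where $\tau(0)=0$ and $\dot\tau=h_\beta/\langle(\sigma^{-2}+\tau)^{-1}\rangle$. Then $\langle c\rangle=1$, $c_i\le\kappa^2$ and $1\le\beta\le\kappa^2$. The function $\tau$ grows exponentially, so $c_i(t)\to1$ as $t\to\infty$. Differentiating (2.6) gives the replicator equation
$$\dot c_i=h_\beta\,c_i(\beta-c_i),\qquad c_i(0)=\sigma_i^2/\langle\sigma^2\rangle.\tag{2.7}$$

**Theorem 2.4.** *Let $X$ be the process of Section 2.3 for the standard Gaussian target, with $a=e^{\ell/\sqrt d}$ and $0<\ell<\infty$. Let $X(0)\sim\mathcal N(0,\operatorname{Diag}(\sigma_1^2,\dots,\sigma_d^2))$. Then $X(t)$ is centred and its coordinates are uncorrelated. For every $T>0$ there are constants $c,C,C_0$, depending only on $\kappa,\ell,T$, such that the following hold with $t_0=C_0/\sqrt d$.*

(A) *For large $d$, all $t\in[t_0,T]$ and all $v\ge0$,*
$$\mathbb P\Big(\big||X(t)|^2-d\big|>v\sqrt d\Big)\le Ce^{-cv}.$$

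(B) *We have*
$$\sup_{t_0\le t\le T}\ \frac1d\sum_{i=1}^d\big(\mathbb EX_i(t)^2-c_i(t)\big)^2\to0.$$

**Remark 2.5.** We do not identify the full limit when $N$ is proportional to $d$. We also do not treat deterministic update orders, or the burn-in for fixed $a$. Our statements concern autocorrelation functions. For integrated autocorrelation times they give only lower bounds, by Fatou's lemma.

The condition on $N$ can be understood as follows. On our timescale, a given partner exerts a drift of order $\sqrt d$ on a coordinate of $u(X^1)$. This drift nearly cancels when the partner is averaged over $\pi$. Averaging over only $N-1$ partners leaves a random force of order $\sqrt{d/N}$. That force varies slowly, so it is not removed by averaging in time.

## 3 Applications

### 3.1 Tuning the stretch parameter

The speed of the limit per sweep is $h/T_d$. For $\ell<\infty$ put $v=\ell\sqrt J/2$. The speed per sweep and the acceptance rate are then asymptotic to
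$$\frac{8}{Jd}\cdot\frac1v\int_0^vt^2\Phi(-t)\,dt\qquad\text{and}\qquad\frac2v\int_0^v\Phi(-t)\,dt.$$
The function $t^2\Phi(-t)$ is strictly log-concave and vanishes at $0$ and at $\infty$. Its running average therefore has a unique maximizer, which is numerically $v\approx1.850$. This gives
$$a\approx1+\frac{3.70}{\sqrt{Jd}},\qquad\text{speed}\approx\frac{0.880}{Jd},\qquad\text{acceptance rate}\approx0.418.$$
The optimal acceptance rate does not depend on $p$. For Gaussian targets the optimal $\ell$ is about $2.14$. Chen [3] obtained $\ell\approx2.151$ and the rate $0.416$ by maximizing the ESJD through simulation. Theorem 2.2 justifies that criterion for tuning $a$, because the factor one half does not depend on $\ell$.

For the default $a=2$ we have $T_d=\sqrt2\,d^{3/2}$, and
$$\text{speed}\sim\frac{32}{3\sqrt\pi\,(Jd)^{3/2}},\qquad\text{acceptance rate}\sim\frac4{\sqrt{\pi Jd}}.$$
The default is thus asymptotically slower than the optimum by a factor of about $0.146\sqrt{Jd}$.

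### 3.2 Comparison with differential evolution

For Gaussian targets, [1] takes the decay rate per sweep of differential evolution to be the random walk Metropolis value $0.66287/d$. For the stretch move with $a=1+2.151/\sqrt d$, it divides this rate by a fitted constant $c_{SM}=4.5303\pm0.0567$.

Theorem 2.2 gives the decay rate $h/(2T_d)\approx0.14671/d$. The ratio of the two rates is $4.518$, with no fitted parameter. The measurement was made at $d=100$, with ordered sweeps and $N/d\in\{2,3\}$, so the agreement extends beyond the regime of the theorem.

For $d/N\to\gamma\in(0,1)$, the approximate autocorrelation function proposed in [1] has a spectral measure whose variance is $\gamma$ times its squared mean. By Theorem 2.3, this ratio is strictly larger for the stretch move. Hence no choice of clock makes that approximation asymptotically exact.

### 3.3 False convergence

Let the target be $\mathcal N(0,\Sigma)$ and start the walkers from $\mathcal N(0,\Sigma_0)$. Suppose that the eigenvalues of $\Sigma^{-1}\Sigma_0$ lie in $[1/\kappa,\kappa]$. By affine invariance and Theorem 2.4(A), the log-density of a walker is within $O(\sqrt d)$ of its equilibrium mean after $O(\sqrt d)$ sweeps. This is also the order of its equilibrium fluctuations. By part (B), the covariance is then close, in normalized Hilbert–Schmidt norm, to
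$$\Sigma_t\ \propto\ (\Sigma_0^{-1}+\tau(t)\Sigma^{-1})^{-1},\qquad \operatorname{tr}(\Sigma^{-1}\Sigma_t)=d.$$
The fast phase only rescales $\Sigma_0$. Correcting its shape takes order $d$ sweeps.

For example, take the autoregressive target of [10], with unit variances and coefficient $0.9$, and let $\Sigma_0$ be a multiple of the identity. Then $d^{-1}\operatorname{tr}\Sigma^{-1}\to1.81/0.19$. After the fast phase, all but $o(d)$ coordinates have variance close to $0.105$ instead of $1$, however overdispersed the start. Such a collapse, followed by a slow recovery, was observed in [10] for $a=2$.

The mean-field ensemble Langevin sampler [6] satisfies $\dot c_i\propto c_i(1-c_i)$. In (2.7) the constant $1$ is replaced by the multiplier $\beta$ that enforces $\langle c\rangle=1$, and the speed depends on $\beta$.

## 4 Proofs

### 4.1 Estimates for a single move

In Sections 4.1–4.3, $x$ and $y$ are independent with law $\pi$, and $\mathbb E_y$ denotes the average over $y$. Since $a_d$ is bounded,
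$$c|s|\le\sqrt d\,|\eta|\le C|s|\qquad\text{for }|s|\le\ell_d.$$
Put
$$B=d^{-1/2}\sum_ix_iy_i,\qquad \Delta_0=s(G-R)-Js^2/2,\qquad \Delta_1=\Delta+V(x_1')-V(x_1).$$
Note that $\Delta_1$ does not depend on $(x_1,y_1)$.

**Lemma 4.1.**

(A) *For every $n$, $\sup_{\eta\in\mathbb R}\|1/r(x-\eta y)\|_n\le C$.*

(B) *For $|s|\le\ell_d$, $\ \mathbb E\alpha(\Delta)+\mathbb E\alpha(\Delta_1)\le Ce^{-cs^2}$.*

(C) *For fixed $s$, $\Delta-\Delta_0\to0$ and $R(x')-R(x)\to As$ in probability.*

(D) *The vector $(x_1,R,y_1,G,B)$ has bounded moments and converges in law to $(x_1,\mathsf R,y_1,\mathsf G,\mathsf B)$. Here $x_1$, $\mathsf R$, $y_1$ and $(\mathsf G,\mathsf B)$ are independent, and $(\mathsf G,\mathsf B)$ is centred Gaussian with $\mathbb E\,\mathsf G\mathsf B=1$. Suppose that $f$ has polynomial growth and is almost everywhere continuous for the limit law. If $\bar f(v,\rho)=\mathbb Ef(v,\rho,y_1,\mathsf G,\mathsf B)$ is continuous, then*
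$$\|\mathbb E_yf(x_1,R,y_1,G,B)-\bar f(x_1,R)\|_2\to0.$$

**Proof.** (A) The density $p$ is bounded because $p'$ is integrable. The coordinates of $x-\eta y$ are independent, with densities bounded by $\|p\|_\infty$. Hence $\mathbb P(r(x-\eta y)\le t)\le(Ct)^d$.

(B) Consider the density $f_z(v,w)=z\,p(zv+(1-z)w)\,p(w)$ on $\mathbb R^2$, and let $\mathcal H=\iint\sqrt{f_zf_1}$. The mean of $vw$ under $f_z$ is $\eta$. By the Cauchy–Schwarz inequality,
$$\eta^2=\Big(\iint vw\,(f_z-f_1)\Big)^2\le C\iint(\sqrt{f_z}-\sqrt{f_1})^2=2C(1-\mathcal H).$$
So $\mathcal H\le1-cs^2/d$. Now use $\alpha(v)\le e^{v/2}$, together with $\mathbb Ee^{\Delta/2}=z^{-1/2}\mathcal H^d$ and $\mathbb Ee^{\Delta_1/2}=\mathcal H^{d-1}$.

(C) Expand $V(y_i+z(x_i-y_i))$ to second order in $\log z$. The remainders add up to $O(d^{-1/2})$ in $L^1$, and so
$$\Delta=s(G-R)-\tfrac{s^2}2\big\langle(x-y)V'(x)+(x-y)^2V''(x)\big\rangle+O(d^{-1/2}).$$
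The average tends to $J$ by the law of large numbers. Similarly,
$$R(x')-R(x)=s\big\langle(x-y)(V'(x)+xV''(x))\big\rangle+O(d^{-1/2})\to As.$$

(D) Let $\tilde y$ be a third independent sample from $\pi$, with associated variables $\tilde G,\tilde B$. Since $p$ is centred, $R$, $(G,B)$ and $(\tilde G,\tilde B)$ are uncorrelated. By the central limit theorem they are asymptotically independent and Gaussian. They are also asymptotically independent of $x_1,y_1,\tilde y_1$. Their moments are bounded because they are normalized sums of independent centred variables with all moments.

The squared norm in the statement equals $\mathbb E[(f-\bar f)(\tilde f-\bar f)]$, where $\tilde f$ is evaluated with $\tilde y$. By uniform integrability it converges to the corresponding expectation under the limit law, which is $0$. $\square$

Let $g\in C^3(\mathbb R)$ have bounded first, second and third derivatives. Define $\Psi_g(x)=g(u_1(x))$ and
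$$\Theta_S(v,\rho)=\int_{-S}^Ss^2\Big[\tfrac12\big(g''(v)-vg'(v)\big)k_0(\rho,s)+\big(v-V'(v)\big)g'(v)\,k_1(\rho,s)\Big]ds.$$
By (2.5),
$$\mathbb E\,\Theta_S(v,\mathsf R)=\frac{h(S)}{h}\,\mathcal Ag(v).\tag{4.1}$$

**Proposition 4.2.** *We have $\|K\Psi_g\|_2\le C\sqrt d$, $\|\mathbb E_yK\Psi_g\|_2\le C$ and*
$$\lim_{S\uparrow\ell}\ \limsup_{d\to\infty}\|\mathbb E_yK\Psi_g-\Theta_S(x_1,R)\|_2=0.$$

**Proof.** Write $r=r(x)$. By (2.2),
$$\Psi_g(x')=g\left(\frac{x_1-\eta y_1}{(r^2-2\eta Bd^{-1/2}+\eta^2r(y)^2)^{1/2}}\right).$$
By Lemma 4.1(A), the first three derivatives of this expression in $\eta$ are bounded in every $L^n$, uniformly for bounded $\eta$. Also $r-1$ and $r(y)-1$ are $O(d^{-1/2})$ in every $L^n$. Taylor's formula gives
$$\Psi_g(x')-\Psi_g(x)=\eta g'(u_1)\Big(-\frac{y_1}r+\frac{x_1B}{r^3\sqrt d}\Big)+\frac{\eta^2}2\big(g''(x_1)y_1^2-x_1g'(x_1)\big)+e,\tag{4.2}$$
where $\|e\|_4\le C(\eta^2d^{-1/2}+|\eta|^3)$. The bound on $\|K\Psi_g\|_2$ follows from Hölder's inequality and Lemma 4.1(B).

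Only the term containing $y_1/r$ is larger than $O(1/d)$. For that term we use
$$\mathbb E_y[y_1\alpha(\Delta)]=\mathbb E_y\big[y_1(\alpha(\Delta)-\alpha(\Delta_1))\big].$$
Since $\alpha$ is nondecreasing and $\alpha'\le\alpha$,
$$|\alpha(\Delta)-\alpha(\Delta_1)|\le|\Delta-\Delta_1|\,(\alpha(\Delta)+\alpha(\Delta_1)),\qquad\|\Delta-\Delta_1\|_n\le C|s|/\sqrt d.$$
Hence the integrand $\mathcal I_s=d\,z^{1/2}\,\mathbb E_y[\alpha(\Delta)(\Psi_g(x')-\Psi_g(x))]$ satisfies
$$\|\mathcal I_s\|_2\le C(1+|s|^3)e^{-cs^2}.\tag{4.3}$$
This gives the second bound.

Now fix $s\ne0$. The limit law of $\Delta_0$ has no atom at $0$, the only discontinuity of $\alpha'$. Therefore
$$\sqrt d\,\big(\alpha(\Delta)-\alpha(\Delta_1)\big)+s(x_1-y_1)V'(x_1)\,\alpha'(\Delta_0)\to0$$
in probability, and hence in every $L^n$. We apply Lemma 4.1(C) and (D) to the three main terms of (4.2). Up to $o(1)$ in $L^2$, their contributions to $\mathcal I_s$ are
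$$-s^2V'(x_1)g'(x_1)k_1(R,s),\qquad s^2x_1g'(x_1)k_1(R,s),\qquad\tfrac{s^2}2\big(g''(x_1)-x_1g'(x_1)\big)k_0(R,s).$$
The second uses the Gaussian integration by parts $\mathbb E[\mathsf B\,\alpha(s(\mathsf G-\rho)-Js^2/2)]=s\,k_1(\rho,s)$. These contributions add up to the integrand of $\Theta_S$. Dominated convergence, with (4.3), completes the proof. $\square$

### 4.2 Langevin convergence

For $S\le\ell_d$, define $K^S$ and $L^S$ by restricting the integral in (2.1) to $|s|\le S$. Then $L^S$ is again the generator of a stretch move. It is self-adjoint on $L^2(\Pi)$, and comparison of Dirichlet forms gives $0\le-L^S\le-L$.

By reversibility, $K^S\Psi(\cdot,y)$ has mean zero for each $y$. So $\mathcal K=K^S\Psi-\mathbb E_yK^S\Psi$ has mean zero in each variable separately, and
$$L^S\iota\Psi=\iota\,\mathbb E_yK^S\Psi+\frac1{N-1}\sum_{j\ne k}q_j\,\mathcal K(X^j,X^k).\tag{4.4}$$
Terms of the last sum that belong to different unordered pairs are orthogonal. Hence
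$$\|L^S\iota\Psi-\iota\,\mathbb E_yK^S\Psi\|_2^2\le\frac2{N-1}\|K^S\Psi\|_2^2.\tag{4.5}$$

We also need the resolvent bound
$$\|(1-L)^{-1}L^SF\|_2^2\le(F,-L^SF).\tag{4.6}$$
It holds because $Y=(1-L)^{-1}L^SF$ satisfies
$$\|Y\|_2^2+(Y,-LY)=(Y,L^SF)\le(Y,-LY)^{1/2}(F,-L^SF)^{1/2}.$$

**Proof of Theorem 2.2.** (A) The space $C_c^\infty(\mathbb R)$ is a core for $\mathcal A$. Indeed, a function $\phi\in L^2(p)$ orthogonal to $(1-\mathcal A)C_c^\infty$ solves the ordinary differential equation $\mathcal A\phi=\phi$. Integration by parts gives $\int\zeta^2\phi^2p\le\frac h2\int\zeta'^2\phi^2p$ for every cutoff function $\zeta$, so $\phi=0$.

Fix $g\in C_c^\infty(\mathbb R)$ and $\epsilon>0$. By Proposition 4.2, (4.5) and $N/d\to\infty$, we can choose $S<\ell$ such that
$$\limsup\|L\iota\Psi_g-\iota\,\Theta_S(x_1,R)\|_2\le\epsilon,\qquad(1-h(S)/h)\|\mathcal Ag\|_2\le\epsilon.$$

Let $Q_S$ act on the second variable in $L^2(p\otimes\mathcal N(0,A))$. It is bounded and self-adjoint. Since $k_0>0$, its kernel consists of the functions of the first variable alone. By (4.1), $\Theta_S-(h(S)/h)\mathcal Ag$ is orthogonal to this kernel. It is therefore within $\epsilon$ of $Q_S\chi$ for some $\chi\in C_c(\mathbb R^2)$.

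Put $\Xi(x)=\chi(x_1,R(x))$. Then $|K^S\Xi|\le Cd$. By Lemma 4.1(C), (D) and (4.5),
$$\|d^{-1}L^S\iota\Xi-\iota\,(Q_S\chi)(x_1,R)\|_2\to0.$$
The functions $\Theta_S$, $\mathcal Ag$ and $Q_S\chi$ are bounded and continuous, and $(x_1,R)\Rightarrow(x_1,\mathsf R)$. It follows that
$$\limsup\|L\iota\Psi_g-\iota\mathcal Ag-d^{-1}L^S\iota\Xi\|_2\le3\epsilon.$$
By (4.6), $\|(1-L)^{-1}d^{-1}L^S\iota\Xi\|_2^2\le C/d$. Since $\epsilon$ is arbitrary,
$$\|(1-L)^{-1}(L\iota\Psi_g-\iota\mathcal Ag)\|_2\to0.$$

Also $\|\Psi_g-g\|_2\to0$. So the functions $F_d=(1-L)^{-1}\iota(g-\mathcal Ag)$ satisfy
$$\|F_d-\iota g\|_2\to0,\qquad\|LF_d-\iota\mathcal Ag\|_2\to0.$$
By the Trotter–Kurtz theorem [4, Theorem 1.6.1], the existence of such $F_d$ for every $g$ in a core is equivalent to (A).

(B) Take $q=(1,0,\dots,0)$. Part (A) and the Markov property give convergence of the finite-dimensional distributions of $X_1^1$. The same then holds for $U^d=u_1(X^1)$.

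For $g\in C_c^\infty$, the process $g(U^d(t))-\int_0^tL\iota\Psi_g(\mathbf X(t'))\,dt'$ is a martingale. Its integrand is bounded in $L^2$, by stationarity, Proposition 4.2 and (4.5). This is the tightness criterion of [4, Theorems 3.9.1 and 3.9.4], applied in the one-point compactification of $\mathbb R$. As $U$ is continuous and real-valued, $U^d\Rightarrow U$ in $D_{\mathbb R}[0,\infty)$.

Each update preserves $\Pi$, and the first walker is updated at rate $T_d\le Cd^{3/2}$. A fourth moment bound gives $\pi(|r-1|>\epsilon)=O(d^{-2})$. Hence
$$\mathbb P\Big(\sup_{t\le T}|r(X^1(t))-1|>\epsilon\Big)\le(1+TT_d)\,\pi(|r-1|>\epsilon)\to0.$$
Since $X_1^1=r(X^1)U^d$, this proves (B).

(C) The two quantities are
$$d\int_{-\ell_d}^{\ell_d} z^{1/2}(z-1)^2\,\mathbb E[(x_1-y_1)^2\alpha(\Delta)]\,ds\qquad\text{and}\qquad\frac d{T_d}\int_{-\ell_d}^{\ell_d} z^{1/2}\,\mathbb E\alpha(\Delta)\,ds.$$
The claims follow from Lemma 4.1, (2.5) and $\mathbb E(x_1-y_1)^2=2$, by dominated convergence. $\square$

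### 4.3 Ensembles of size proportional to the dimension

**Proof of Theorem 2.3.** Let $F=\iota u_1$. Then $\|F\|_2=1$ and $\|F-\iota x_1\|_2\to0$. Let $\mu^d$ be the spectral measure of $-L$ associated with $F$, so that
$$\operatorname{Cor}_d(t)=\int e^{-\lambda t}\mu^d(d\lambda)+o(1).$$
Apply Proposition 4.2 with $g(v)=v$. By (4.5), $\|LF\|_2\le C$. By (4.4) and (4.1),
$$(F,-LF)=-\mathbb E[u_1\,\mathbb E_yKu_1]\to h/2.$$
So the measures $\mu^d$ have bounded second moments, and every limit point $\mu$ has mean $h/2$. We work along a subsequence converging to $\mu$.

To bound the variance we test $LF$ against a slowly varying function. Let $\phi$ be odd and Lipschitz, with $\mathbb E\phi(\mathsf G)^2=1$. Define
$$\Lambda(x,y)=d^{-1/2}\sum_{i\ge2}u_i(x)u_i(y),\qquad\zeta(x,y)=\phi(\Lambda(x,y))\,u_1(y),$$
$$Y=(N-1)^{-1/2}\sum_{j\ne k}q_j\,\zeta(X^j,X^k).$$
The function $\zeta$ is odd under $x\mapsto-x$ and under $y_1\mapsto-y_1$. It is therefore centred in each variable and orthogonal to $\zeta(y,x)$. Hence $(F,Y)=0$ and $\|Y\|_2=\|\zeta\|_2\to1$.

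By (4.2), Lemma 4.1 and dominated convergence,
$$d^{-1/2}\,\mathbb E[Ku_1(x,y)\,\zeta(x,y)]\to-\mathbb E[m(\mathsf G)\phi(\mathsf G)],\qquad d^{-1/2}\,\mathbb E[Ku_1(x,y)\,\zeta(y,x)]\to0.$$
Since $|\sum_{j\ne k}q_jq_k|\le N-1$, (4.4) gives
$$(LF,Y)\to-\sqrt\gamma\;\mathbb E[m(\mathsf G)\phi(\mathsf G)].\tag{4.7}$$

Next we show that $(Y,-LY)\le C$. Suppose that $x=X^j$ moves with partner $y=X^l$. By (2.2),
$$u(x')-u(x)=\eta\,(b_1u(x)+b_2u(y)),\qquad|b_1|,|b_2|\le r(y)/r(x-\eta y).$$
The resulting increment of $Y$ is
$$\delta_{jl}Y=(N-1)^{-1/2}\sum_{k\ne j}\Big\{q_j\big[\zeta(x',X^k)-\zeta(x,X^k)\big]+q_k\big[\zeta(X^k,x')-\zeta(X^k,x)\big]\Big\}.$$
By Lemma 4.1(A), each square bracket has $L^4$ norm at most $C|\eta|$ when $k\ne l$. When $k=l$ the bound is $C\sqrt d\,|\eta|$, because $\Lambda(y,y)\le\sqrt d$. Given $(x,y)$, the terms with $k\ne l$ are independent and centred. Burkholder's inequality and $d<N$ yield
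$$\|\delta_{jl}Y\|_4^2\le C\eta^2(q_j^2+q_l^2+1/N).$$
With Lemma 4.1(B) we obtain
$$(Y,-LY)=\frac d{2(N-1)}\sum_{j\ne l}\int_{-\ell_d}^{\ell_d} z^{1/2}\,\mathbb E[\alpha(\Delta)(\delta_{jl}Y)^2]\,ds\le C\int s^2e^{-cs^2}ds.$$

Splitting the spectrum of $-L$ at $\lambda_0$ now gives
$$|(LF,Y)|=|((L+h/2)F,Y)|\le\|Y\|_2\Big(\int_{[0,\lambda_0]}(\lambda-h/2)^2\mu^d(d\lambda)\Big)^{1/2}+C\lambda_0^{-1/2}.$$
Let $d\to\infty$ and then $\lambda_0\to\infty$. By (4.7), $\operatorname{Var}(\mu)\ge\gamma\,\mathbb E[m(\mathsf G)\phi(\mathsf G)]^2$. The function $m$ is odd, and it is square integrable by (2.5) and Minkowski's inequality. Optimizing over $\phi$ gives $\operatorname{Var}(\mu)\ge\gamma\,\mathbb Em(\mathsf G)^2$.

Gaussian integration by parts and (2.5) show that $\mathbb E[\mathsf Gm(\mathsf G)]=h/2$. Thus $\mathbb Em(\mathsf G)^2\ge h^2/4$, with equality only if $m(v)=hv/2$ almost everywhere. If $\ell<\infty$, then $m$ is bounded. If $\ell=\infty$ and $v>0$, the range $0\le s\le v/3$ contributes at least $v^2/36$ to $m(v)$, while the contribution of $s<0$ stays bounded. So equality never holds.

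The last assertions follow from Jensen's inequality and the fact that $\mu$ is not a point mass. Weak convergence of $X_1^1$ would imply convergence of its autocorrelation, since its marginal law is fixed. $\square$

### 4.4 The burn-in

We now work in the setting of Theorem 2.4. At time $t$, write $x=X(t)$ and let $y$ be an independent copy. Put $r=r(x)$, $\tilde r=r(y)$, $u=u(x)$ and $\tilde u=u(y)$. Here $R=\sqrt d(r^2-1)$ and $G=x\cdot y/\sqrt d$.

The dynamics commutes with sign changes of the coordinates. By uniqueness, $\mu_t$ is invariant under them. So $X(t)$ is centred with uncorrelated coordinates. Moreover, given their absolute values, the coordinates of $y$ have independent uniform signs.

Write $R'=R(x')$. Expanding $|x'|^2$ gives, for $|s|\le\ell$,
$$\Delta=s(G-R)-s^2-\tfrac12s^2\tilde r^2+O\big(d^{-1/2}(1+|R|+|G|+\tilde r^2)\big),\tag{4.8}$$
$$R'-R=(z^2-1)\sqrt d\,r^2-2z(z-1)G+(z-1)^2\sqrt d\,\tilde r^2=2s(1-d^{-1})-2\Delta/\sqrt d.\tag{4.9}$$

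Let $M>\kappa$ be a constant, to be chosen at the end, and put
$$t_*=\sup\Big\{t\le T:\ \max_i\mathbb EX_i(t')^2\le M\text{ for all }t'\le t\Big\}.$$
Constants may depend on $\kappa,\ell,T,M$ unless we say otherwise. All estimates are uniform in $t\le t_*$.

**Lemma 4.3.** *For $t\le t_*$, $\ \mathbb P\big(r^2\notin[1/(2\kappa),2\kappa]\big)\le Ce^{-c\sqrt d}$. There is $t_0=C_0/\sqrt d$ such that $\mathbb P(|R|>v)\le Ce^{-cv}$ for $t_0\le t\le t_*$ and $v\ge0$.*

**Proof.** We use the Lyapunov functions $W_\pm=e^{\pm R}$. They satisfy
$$\frac{\mathbb E_yKW_\pm}{d\,W_\pm}=\int_{-\ell}^\ell z^{1/2}\,\mathbb E_y\big[\alpha(\Delta)(e^{\pm(R'-R)}-1)\big]ds.\tag{4.10}$$
Initially $\mathbb EW_\pm\le C\exp(\pm\sqrt d(\langle\sigma^2\rangle-1))$.

We have $\mathbb E_yG^2\le Mr^2$, $\mathbb E\tilde r^2\le M$ and $r^2\le1+|R|$. Consider any sequence of triples $(d,t,x)$ with $d\to\infty$, $|R|\to\infty$ and $r^2\ge1/(2\kappa)$. For $s\ne0$, (4.8) and (4.9) show that, in probability,
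$$\alpha(\Delta)-\mathbf 1_{\{sR<0\}}\to0,\qquad(R'-R)/r^2\to2s.\tag{4.11}$$

The last expression in (4.9) gives $\alpha(\Delta)e^{R'-R}\le C\alpha(\Delta)^{1/2}$ for $d\ge16$. So for $W_+$ the ratio (4.10) is always at most $C$. By (4.11) and Fatou's lemma, it is at most $-c$ once $d$ and $R$ are large. Hence $\mathbb E_yKW_+\le d(C-cW_+)$, and
$$\mathbb Ee^{R}\le Ce^{\sqrt d(\kappa-1)-cdt}+C.$$
This proves both upper tail bounds. It also shows that $\mathbb Ee^{\lambda\tilde r^2}$ is bounded for each fixed $\lambda$.

By (4.9) and $|G|\le\sqrt d\,r\tilde r$, we have $R-R'\le C(r^2+\tilde r^2)$. For $R\le0$ this provides the uniform integrability needed to use (4.11) again. So for $W_-$ the ratio (4.10) is at most $-c$ when $R\le-R_0$ and $r^2\ge1/(2\kappa)$, for a suitable constant $R_0$. For $R>-R_0$, the same inequality and $r^2=1+R/\sqrt d$ give $\mathbb E_ye^{-R'}\le C$. Therefore
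$$\mathbb E_yKW_-\le d(C-cW_-)\qquad\text{on }\{r^2\ge1/(2\kappa)\}.$$

Let $\vartheta$ be the first time that $r^2<1/(2\kappa)$. Optional stopping gives
$$\mathbb P(\vartheta\le t_*)\le C\big(e^{\sqrt d(1-1/\kappa)}+d\big)e^{-\sqrt d(1-1/(2\kappa))}\le Ce^{-c\sqrt d},$$
and $\mathbb E[e^{-R};\,t<\vartheta]\le Ce^{\sqrt d-cdt}+C$. As $R\ge-\sqrt d$ always, the lower tail bounds follow. $\square$

Let $\mathcal S$ be the event that both $r^2$ and $\tilde r^2$ lie in $[1/(2\kappa),2\kappa]$. The jump rate and the functions of $u$ used below are bounded by powers of $d$. By Lemma 4.3, the complement of $\mathcal S$ is negligible in their moments and generators.

For $w\in\mathbb R^d$ put
$$\Gamma_w=\sqrt d\,\langle wu\tilde u\rangle,\qquad\Gamma=\sqrt d\,\langle u\tilde u\rangle,\qquad\theta=\eta\tilde r/r.$$
Then $|\Gamma|\le\sqrt d$, and $|\theta|\le C/\sqrt d$ on $\mathcal S$. By (2.2),
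$$u':=u(x')=\frac{u-\theta\tilde u}{(1-2\theta\Gamma/\sqrt d+\theta^2)^{1/2}}.\tag{4.12}$$

**Lemma 4.4.** *For each $n\ge1$ there is $C_n$, depending only on $n,\kappa,\ell$, such that, uniformly in $i$,*
$$\frac d{dt}\mathbb Eu_i^{2n}\le C_n\,\mathbb E[(1+|\Gamma|)u_i^{2n}]+o(1).\tag{4.13}$$
*The variables $u_i$, $\langle wu^2\rangle$ and $\Gamma_w$ are bounded in every $L^n$, uniformly in $i$ and in deterministic $w$ with $\langle w^2\rangle\le1$.*

**Proof.** On $\mathcal S$, (4.12) gives
$$u_i'^{\,2n}-u_i^{2n}\le-2n\theta u_i^{2n-1}\tilde u_i+Cd^{-1}\big((1+|\Gamma|)u_i^{2n}+\tilde u_i^{2n}\big),$$
with $C$ independent of $M$. The sign of $y_i$ enters $\Delta$ only through the term $z(z-1)x_iy_i$, which has the same sign as $\theta u_i^{2n-1}\tilde u_i$. Since $\alpha$ is nondecreasing, the first term on the right makes a nonpositive contribution once this sign is averaged. This proves (4.13).

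By sign symmetry, $\mathbb E_y\Gamma^2\le\max_i\mathbb E\tilde u_i^2\le C$ for every $x$. Gronwall's inequality now bounds the moments of $u_i$. The remaining bounds follow from the inequalities of Minkowski and Khintchine. $\square$

We measure the distance from the solution of (2.7) by
$$D(t)=\sup_{\langle w^2\rangle\le1}\mathbb E\big|\langle w(u^2-c(t))\rangle\big|,$$
where the supremum is over deterministic $w$. It is bounded, by Lemma 4.4.

**Proposition 4.5.** $\sup_{t\le t_*}D(t)\to0$.

**Proof.** Fix $w$ with $\langle w^2\rangle\le1$. All estimates are uniform in $w$.

*Step 1: the drift.* By (4.12),
$$\langle wu'^2\rangle-\langle wu^2\rangle=\frac{2\theta d^{-1/2}(\Gamma\langle wu^2\rangle-\Gamma_w)+\theta^2\langle w(\tilde u^2-u^2)\rangle}{1-2\theta\Gamma/\sqrt d+\theta^2}.$$
This is $O(1/d)$ in every $L^n$. So $\langle wu^2\rangle$ has a drift that is bounded in $L^1$, and a martingale part of variance $O(1/d)$. The coordinates of $X(0)$ are independent, so $D(0)\to0$. It follows that $D=o(1)$ on $[0,t_0\wedge t_*]$.

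For $t\ge t_0$, Lemma 4.3 gives $r,\tilde r=1+O(d^{-1/2})$ in every $L^n$. Since $G=r\tilde r\Gamma$, (4.8) shows that $\Delta-\hat\Delta=O(d^{-1/2})$ in every $L^n$, where
$$\hat\Delta=s(\Gamma-R)-3s^2/2.$$
Up to $o(1)$ in $L^1$, the drift is therefore
$$\int_{-\ell}^\ell\mathbb E_y\Big[\alpha(\hat\Delta)\big(2s(\Gamma\langle wu^2\rangle-\Gamma_w)+s^2\langle w(\tilde u^2-u^2)\rangle\big)\Big]ds.$$
The last term is $O(D)$ in $L^1$. Since $\mathbb E_y|\Gamma|\le C$ for every $x$, replacing $\langle wu^2\rangle$ by $\langle wc\rangle$ also costs $O(D)$. Put $\hat w_i=\langle wc\rangle-w_i$. The drift then equals
$$\int_{-\ell}^\ell2s\,\mathbb E_y[\Gamma_{\hat w}\,\alpha(\hat\Delta)]\,ds+O(D)+o(1)\qquad\text{in }L^1.\tag{4.14}$$

*Step 2: averaging over the partner.* Since $u$ and $\tilde u$ are independent,
$$\mathbb E|\langle wu^2\tilde u^2\rangle-\langle wc^2\rangle|\le\mathbb E|\langle w\tilde u^2(u^2-c)\rangle|+\mathbb E|\langle wc(\tilde u^2-c)\rangle|\le CD.\tag{4.15}$$
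Here we conditioned on $\tilde u$ and used $\mathbb E\langle w^2\tilde u^4\rangle^{1/2}\le C$.

Write $\Gamma=\sum_i\delta_i\varsigma_i$, where $\delta_i=u_i|\tilde u_i|/\sqrt d$ and the $\varsigma_i$ are the signs of the coordinates of $y$. Let $\mathbb E_\varsigma$ denote the average over these signs. Set
$$b=\sum_i\delta_i^2=\langle u^2\tilde u^2\rangle,\qquad\varepsilon=1\wedge\Big(\max_i|\delta_i|+|b-\beta|\Big).$$
By (4.15) and Lemma 4.4, $\mathbb E\varepsilon\le CD+Cd^{-1/4}$.

Under $\mathbb E_\varsigma$, the Kolmogorov distance between $\Gamma$ and $\mathcal N(0,\beta)$ is at most $C\varepsilon$. For $b\ge1/2$ this follows from the Berry–Esseen bound $C\sum_i|\delta_i|^3/b^{3/2}$. For $b<1/2$ it is trivial, because $\beta\ge1$.

Let $\Gamma^{(i)}$ be obtained from $\Gamma$ by replacing $\varsigma_i$ with an independent uniform variable on $[-1,1]$, over which $\mathbb E_\varsigma$ also averages. Since $|\Gamma^{(i)}-\Gamma|\le2|\delta_i|$, the same distance bound holds for $\Gamma^{(i)}$. By the fundamental theorem of calculus,
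$$\mathbb E_\varsigma[\varsigma_i\,\alpha(\hat\Delta)]=s\delta_i\,\mathbb E_\varsigma\,\alpha'\big(s(\Gamma^{(i)}-R)-3s^2/2\big).$$
Both $\alpha$ and $\alpha'$ have bounded variation. We conclude that
$$|\mathbb E_\varsigma\alpha(\hat\Delta)-k_0^\beta(R,s)|\le C\varepsilon,\tag{4.16}$$
$$\big|\mathbb E_\varsigma[\Gamma_{\hat w}\,\alpha(\hat\Delta)]-s\langle\hat wu^2\tilde u^2\rangle k_1^\beta(R,s)\big|\le C\varepsilon\,\langle|\hat w|u^2\tilde u^2\rangle.$$
We have $\langle\hat w^2\rangle\le C$, so (4.15) applies to $\hat w$ and to $|\hat w|$. Using $\varepsilon\le1$, we reduce (4.14) to
$$\psi\,n_\beta(R)+O(D)+o(1),\qquad\text{where }\psi=\langle\hat wc^2\rangle=\langle wc(\beta-c)\rangle.$$
By (2.7), the time derivative of $\langle wc\rangle$ is $\psi h_\beta$. Hence, for $t_0\le t\le t_*$,
$$\mathbb E|\langle w(u^2-c)\rangle(t)|\le o(1)+C\int_0^tD\,dt'+\mathbb E\Big|\int_{t_0}^t\psi\,(n_\beta(R)-h_\beta)\,dt'\Big|.\tag{4.17}$$

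*Step 3: averaging over the radius.* Divide $[t_0,t]$ into $O(\sqrt d)$ intervals of length at most $d^{-1/2}$. The functions $\psi$ and $\beta$ are bounded and Lipschitz in time. We may therefore freeze them at the left endpoint of each interval, at a total cost $o(1)$.

On a given interval, let $\chi=\chi_\beta$ be the function of Lemma A.1 for the frozen value of $\beta$. By (4.9), $R'-R-2s=O(d^{-1/2})$ in every $L^n$. Together with (4.16) and the bounds on $\chi$, this gives
$$\mathbb E\big|d^{-1}\mathbb E_yK(\chi\circ R)-(h_\beta-n_\beta(R))\big|\le C\,\mathbb E[(1+|R|)\varepsilon]+o(1).$$
Let $\omega(v)=v(1+\log^+(1/v))$. Since $\varepsilon\le1$ and $R$ has exponential tails,
$$\mathbb E[(1+|R|)\varepsilon]\le C\omega(\mathbb E\varepsilon)\le C\omega(D)+o(1).$$

Now apply Dynkin's formula to $d^{-1}\psi\chi(R)$ on each interval and add the results. The boundary terms total $O(d^{-1/2})$ in $L^1$, and the martingale terms have total variance $O(1/d)$. So the last term of (4.17) is at most $o(1)+C\int_0^t\omega(D)\,dt'$. Taking the supremum over $w$, we obtain
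$$D(t)\le o(1)+C\int_0^t\omega(D(t'))\,dt',\qquad t\le t_*.$$

The function $\omega$ is continuous and nondecreasing. By Fatou's lemma, the bounded function $\bar D(t)=\limsup_d\sup_{t'\le t\wedge t_*}D(t')$ satisfies $\bar D(t)\le C\int_0^t\omega(\bar D)\,dt'$. Since $\int_{0+}dv/\omega(v)=\infty$, Osgood's lemma gives $\bar D=0$. $\square$

**Proof of Theorem 2.4.** It remains to show that $t_*=T$. We have
$$\mathbb E_\varsigma|\Gamma|\le\sqrt b\le\kappa+|b-\beta|^{1/2},$$
and $\mathbb E|b-\beta|\to0$ by (4.15) and Proposition 4.5. So (4.13) and the Cauchy–Schwarz inequality give
$$\frac d{dt}\mathbb Eu_i^2\le C_1(1+\kappa)\,\mathbb Eu_i^2+o(1).$$
Initially $\mathbb Eu_i^2\le\kappa^2+o(1)$. With the radial bounds from Lemma 4.3 and its proof, we obtain
$$\max_i\mathbb EX_i(t)^2\le2\kappa^3e^{C_1(1+\kappa)T}+o(1),\qquad t\le t_*.$$
The constant $C_1$ does not depend on $M$, so we may choose $M=3\kappa^3e^{C_1(1+\kappa)T}$. The second moments are continuous in $t$. Hence $t_*=T$ for large $d$.

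Part (A) is now Lemma 4.3. For (B), duality gives $\langle(\mathbb Eu^2-c)^2\rangle^{1/2}\le D$. For $t\ge t_0$ we also have
$$|\mathbb EX_i^2-\mathbb Eu_i^2|\le d^{-1/2}\,\mathbb E[|R|u_i^2]\le Cd^{-1/2}.$$
Proposition 4.5 completes the proof. $\square$

## A Appendix

**Lemma A.1.** *Let $1\le\beta\le\kappa^2$. The generator $Q^\beta$ has a unique invariant law $\nu_\beta$. There is a locally Lipschitz function $\chi_\beta$ such that*
$$Q^\beta\chi_\beta=h_\beta-n_\beta,\qquad|\chi_\beta(\rho)|\le C(1+|\rho|),\qquad|\chi_\beta'(\rho)|\le C(1+|\rho|)^2\ \text{ a.e.}$$
*The function $\beta\mapsto h_\beta$ is positive and Lipschitz. All constants depend only on $\kappa$ and $\ell$.*

**Proof.** We use Harris' theorem in the form given in [9]. Suppose that a Markov kernel $P$ satisfies $PW\le\lambda W+b$ for some function $W\ge0$ and some $\lambda<1$. Suppose also that the measures $P(\rho,\cdot)$ have a common component of mass $\epsilon>0$ on $\{W\le b'\}$, where $b'>2b/(1-\lambda)$. Then $P$ has a unique invariant law. Its total variation distance from $P^n(\rho,\cdot)$ is at most $C(1+W(\rho))e^{-cn}$, with constants depending only on $\lambda,b,b',\epsilon$.

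Let $P_t$ be the semigroup of $Q^\beta$. For $s\ne0$, we have $k_0^\beta(\rho,s)-\mathbf 1_{\{s\rho<0\}}\to0$ as $|\rho|\to\infty$, uniformly in $\beta$. Hence $W=\cosh$ satisfies $Q^\beta W\le C-cW$. The total jump rate lies between $c$ and $2\ell$, and $k_0^\beta$ is bounded below on compact sets. So $P_1$ satisfies the minorization condition on every compact set, uniformly in $\beta$. It follows that $\int W\,d\nu_\beta\le C$ and
$$|P_tn_\beta(\rho)-h_\beta|\le C\min(1,e^{|\rho|-ct}).$$
Thus $\chi_\beta=\int_0^\infty(P_tn_\beta-h_\beta)\,dt$ solves the equation and grows at most linearly.

We can rewrite the equation as
$$\chi_\beta(\rho)\int_{-\ell}^\ell k_0^\beta(\rho,s)\,ds=\frac12\int_{\rho-2\ell}^{\rho+2\ell}k_0^\beta\Big(\rho,\frac{v-\rho}2\Big)\chi_\beta(v)\,dv+n_\beta(\rho)-h_\beta.$$
The functions $k_0^\beta$ and $k_1^\beta$ are Gaussian averages of bounded functions, so they are Lipschitz in $(\rho,\beta)$. Also $|\partial_sk_0^\beta|\le C(1+|\rho|)$. This gives the bound on $\chi_\beta'$.

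Finally, $h_\beta>0$ because $n_\beta>0$. Invariance of $\nu_{\beta'}$ gives
$$h_{\beta'}-h_\beta=\int\big[n_{\beta'}-n_\beta+(Q^{\beta'}-Q^\beta)\chi_\beta\big]\,d\nu_{\beta'}=O(|\beta'-\beta|).\qquad\square$$
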